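\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\wK}{\widetilde{\mathbb{K}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Dr}{\mathrm{R}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\DI}[1]{\Db(\mathrm{I}(\K_{#1}))}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\Dr\mathcal{H}om}
\newcommand{\indlim}{\mathop{\text{``}\varinjlim\text{''}}\limits}
\newcommand{\SSo}{\operatorname{SS}_0}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\isoto}{\xrightarrow{\ \sim\ }}
\newcommand{\ol}{\overline}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\LL}{\mathrm{L}}
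\newcommand{\acirc}{\overset{a}{\circ}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\germ}[1]{[\![\,#1\,]\!]}
\newcommand{\bi}{\begin{enumerate}[{\rm(i)}]}
\newcommand{\ei}{\end{enumerate}}

\begin{document}

\title[Microlocal convolution of ind-sheaves]
{A short proof of the microlocal convolution theorem for ind-sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be the microlocalization functor for ind-sheaves. Kashiwara,
Schapira, Ivorra and Waschkies proved that there is a natural morphism
$$\mu_{X\times Y}\cK_1\acirc\mu_{Y\times Z}\cK_2\longrightarrow
\mu_{X\times Z}(\cK_1\circ\cK_2)$$
which, under a non-characteristic condition, is invertible away from an
explicit closed set. We give a short proof of this theorem in the same
generality. The morphism comes from a universal property of the kernel of
$\mu$, and its invertibility from two Minkowski sums of cones.
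\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This note gives a new proof of the main result of \cite{KSIW}, the theorem on
microlocal convolution of kernels (Theorem 2.5.1 there, Theorem \ref{main}
below).

Sato's microlocalization along a submanifold and the bifunctor $\mu hom$ (see
\cite[Ch.~IV]{KS90}) both produce a sheaf on $T^*X$ from two pieces of data on
a manifold $X$. Kashiwara and Schapira announced in \cite{KS99} that
ind-sheaves allow one to microlocalize a single object. The resulting functor
$\mu_X$ was studied by Kashiwara, Schapira, Ivorra and Waschkies \cite{KSIW},
whose convolution theorem describes its behavior under composition of kernels.
The theorem enters Waschkies's work on microlocal perverse sheaves \cite{W},
and Guillermou \cite{G} lifted a form of the convolution morphism to
dg-modules. We know of no proof of the full theorem other than the original
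one.

That proof first develops a calculus of direct images, inverse images and
products for kernels attached to $1$-forms, ending with a composition formula
proved case by case. It then establishes a non-characteristic restriction
theorem by induction on the codimension. This step uses the direct image of
$\mu_X$ to $X$, the micro-support of ind-sheaves of \cite{KS03}, and the
propagation theorem \cite[Prop.~5.4.17]{KS90}. The proof below needs no
micro-support estimate and no induction on dimensions. It uses the definitions
of \cite{KSIW}, but none of the results proved there.

There are two sections. In the first we show that the kernel attached to a
$1$-form has a universal property. This gives a product morphism for such
kernels, including at the zeros of the forms, and its uniqueness supplies the
compatibilities needed later. We then make two computations on a vector space.
The second one, Proposition \ref{restr}, replaces the restriction theorem: the
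error term is written as a convolution product, one factor of which is the
integral of the microlocalization kernel over the non-zero conormal directions.

In the second section we prove the theorem. Locally, the convolution morphism
is the composite of the two morphisms just computed. The first accounts for the
exceptional set, and the second for the non-characteristic condition.

Several ingredients are borrowed. Testing an ind-sheaf by tensoring with
$\wK_x$ comes from \cite{KS99}. Lemma \ref{explicit} (ii), (iii) and Lemma
\ref{mu} are in substance in \cite{KSIW}, and we reprove them by the same
computations. The product morphism extends the one of \cite[\S1.3]{KSIW}, and
the integration which opens the proof of Proposition \ref{restr} appears, in
codimension one, in \cite[\S2.4]{KSIW}. The universal property is modelled on
the description of Sato's microlocalization by local cohomology
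\cite[\S4.3]{KS90}. Convolution with cones is familiar from the microlocal
cut-off \cite[\S5.2]{KS90} and from Tamarkin's projectors \cite{T}.

\section{Microlocal kernels and their products}

Throughout, $\K$ is a field, and manifolds, maps and sections are of class
$C^\infty$.

\subsection{Review on ind-sheaves}

An ind-sheaf on a manifold $M$ is an ind-object of the category of sheaves of
$\K$-vector spaces with compact support. The bounded derived category $\DI{M}$
of ind-sheaves contains $\Db(\K_M)$ as a full subcategory. We use the following
general facts from \cite[Ch.~4 and 5]{KS01}, in which $f\colon M\to M'$ is a
map of manifolds.

\begin{enumerate}[(a)]
\item The functors $\otimes$ and $f^{-1}$ are exact and commute with inductive
limits. The proper direct image $\Dr f_{!!}$ satisfies the base change and
projection formulas. It has a right adjoint $f^!$, which for a submersion is
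$f^{-1}(\,\cdot\,)\otimes\omega_f$, with $\omega_f$ the relative dualizing
complex. The functors $\Dr^jf_{!!}$ commute with filtrant inductive limits, and
agree with $\Dr^jf_!$ on a sheaf if $f$ is proper on its support.

\item The functor $\beta$ from sheaves to ind-sheaves is exact, commutes with
$\otimes$ and $f^{-1}$, and leaves local systems of finite rank unchanged. For
$S$ locally closed, one sets $\wK_S=\beta(\K_S)$. If $S$ is closed, then
$\wK_S\simeq\indlim\K_{S'}$, where $S'$ runs over the closed neighborhoods of
$S$. In this case an object $F$ vanishes on $M\setminus S$ if and only if
$F\isoto F\otimes\wK_S$, and we then say that $F$ is \emph{supported on} $S$.

\item The sheaf-valued functor $\RHom$ extends the usual one, and its global
cohomology computes morphisms in $\DI{M}$. For $G\in\Db(\K_{M'})$,
$F\in\DI{M}$ and $S\subset M$ locally closed, its commutation with $\Dr f_{!!}$
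and with $\otimes\,\beta(\,\cdot\,)$ gives
\begin{equation}\label{hom}
\RHom\bigl(G,\Dr f_{!!}(F\otimes\wK_S)\bigr)\simeq
\Dr f_!\bigl(\RHom(f^{-1}G,F)\otimes\K_S\bigr).
\end{equation}
\end{enumerate}

For $\cK\in\DI{M_1\times M_2}$ and $\cK'\in\DI{M_2\times M_3}$, one writes
$\cK\circ\cK'=\Dr p_{13!!}(p_{12}^{-1}\cK\otimes p_{23}^{-1}\cK')$, the $p_{ij}$
being the projections of $M_1\times M_2\times M_3$.

\begin{lem}\label{local}
If $\Dr f_{!!}(F\otimes\wK_x)\simeq0$ for every $x\in M$, then
$\Dr f_{!!}F\simeq0$.
\end{lem}

\begin{proof}
Let $G$ be a sheaf on $M'$. By \eqref{hom} with $S=\{x\}$, all the stalks of
$\RHom(f^{-1}G,F)$ vanish. By \eqref{hom} with $S=M$, we get
$\Hom(G,\Dr f_{!!}F[j])=0$ for all $j$. But the lowest non-zero cohomology of a
non-zero object receives a non-zero morphism from some sheaf.
\end{proof}

\begin{defn}
Let $\Phi$ be a family of closed subsets of $M$, stable under finite unions and
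under passing to closed subsets. An object of $\DI{M}$ is \emph{carried by}
$\Phi$ if each of its cohomology objects is a quotient of a direct sum, taken
in $\mathrm{I}(\K_M)$, of sheaves whose supports belong to $\Phi$.
\end{defn}

\begin{lem}\label{orth}
Let $F\in\DI{M}$. If $\Hom(E,F[j])=0$ for all $j$ whenever $E$ is a sheaf with
support in $\Phi$, then the same holds whenever $E$ is carried by $\Phi$.
\end{lem}

\begin{proof}
By truncation we may assume that $E$ is an ind-sheaf. Take an exact sequence
$0\to E'\to\bigoplus_iG_i\to E\to0$, the $G_i$ being sheaves with supports in
$\Phi$. A morphism from a compactly supported sheaf to $\bigoplus_iG_i$ factors
through a finite sum, so its image is a sheaf with support in $\Phi$. Hence
$E'$ is again carried by $\Phi$. Direct sums of ind-sheaves are exact, so they
remain direct sums in the derived category. Therefore
$\Hom(E,F[j])\simeq\Hom(E',F[j-1])$. Since $F$ is bounded below, these groups
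vanish for $j\ll0$, uniformly in $E$. We conclude by induction on $j$.
\end{proof}

\subsection{A universal property of kernels attached to $1$-forms}

Let $N$ be a closed submanifold of $M$, and $\sigma$ a section of $T^*_NM$. Let
$p\colon\widetilde M\to M$ be the normal deformation along $N$
\cite[\S4.1]{KS90}. It has a function $t$ with $\{t=0\}=T_NM$, and we set
$\Omega=\{t>0\}$. We identify $N$ with the zero section of $T_NM$. Put
$$P=\{h\in T_NM\,;\ \pair{\sigma}{h}\ge0\},\qquad
\Lambda_\sigma=\Dr p_{!!}(\K_{\ol\Omega}\otimes\wK_P)\in\DI{M}.$$
The kernel $\mathcal{L}_\sigma(N,M)$ of \cite{KSIW} is by definition
$\Lambda_\sigma\otimes\beta(\omega_{N/M}^{\otimes-1})$, where $\omega_{N/M}$
and its inverse are extended by zero to $M$.

The object $\Lambda_\sigma$ is supported on $N$. In computations we may
therefore replace $M$ by a tubular neighborhood, that is, by a normed vector
bundle over $N$. Then $\widetilde M=\R\times M$ and $p(t,h)=th$.

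The map $p$ sends $D_\delta=\{0\le t\le\delta,\ |h|\le\delta\}$ properly onto
$\{|h|\le\delta^2\}$, with contractible fibers. Letting $\delta\to0$, we get
$\Dr p_{!!}(\K_{\ol\Omega}\otimes\wK_N)\simeq\wK_N$. This isomorphism preserves
the section $1$, so it does not depend on the choices. Tensoring it with
$\wK_{N_0}$, for a closed subset $N_0\subset N$, and using $N_0\subset P$, we
obtain a distinguished triangle
\begin{equation}\label{tau}
\Dr p_{!!}(\K_{\ol\Omega}\otimes\wK_{P\setminus N_0})\longrightarrow
\Lambda_\sigma\xrightarrow{\ \tau\ }\wK_{N_0}\xrightarrow{+1}.
\end{equation}
The morphism $\tau$ for $N_0$ is the one for $N$ followed by
$\wK_N\to\wK_{N_0}$.

If $g\colon M'\to M$ is transversal to $N$, the normal deformation along
$g^{-1}N$ is $M'\times_M\widetilde M$. Base change then gives an isomorphism,
compatible with $\tau$,
\begin{equation}\label{pull}
g^{-1}\Lambda_\sigma\simeq\Lambda_{g^*\sigma}.
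\end{equation}

Let $\Phi_\sigma(N_0)$ be the family of closed sets $S\subset M$ such that
$$\ol{p^{-1}(S)\cap\Omega}\cap P\subset N_0.$$
To make this explicit, choose a Riemannian distance and a function $\varphi$
with $\varphi=0$ and $d\varphi=\sigma$ along $N$, for instance
$\pair{\sigma}{h}$. By compactness of the unit spheres of $T_NM$, a closed set
$S$ belongs to $\Phi_\sigma(N_0)$ if and only if $S\cap N\subset N_0$ and, near
each point of $N_0$, there is $\varepsilon>0$ with
\begin{equation}\label{crit}
\varphi\le-\varepsilon\dist(\,\cdot\,,N)\quad\text{on }S.
\end{equation}

\begin{prop}[universal property]\label{univ}
If $E\in\DI{M}$ is carried by $\Phi_\sigma(N_0)$, then $\tau$ induces a
bijection $\Hom(E,\Lambda_\sigma)\isoto\Hom(E,\wK_{N_0})$.
\end{prop}

\begin{proof}
Let $F$ be the first term of \eqref{tau}, and let $G$ be a sheaf with support
$S\in\Phi_\sigma(N_0)$. By \eqref{hom},
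$$\RHom(G,F)\simeq
\Dr p_!\bigl(\RHom(p^{-1}G,\K_{\ol\Omega})\otimes\K_{P\setminus N_0}\bigr).$$
We have $\K_{\ol\Omega}\simeq\Dr j_*\K_\Omega$, where $j$ is the inclusion of
$\Omega$. So $\RHom(p^{-1}G,\K_{\ol\Omega})$ is supported on the closure of
$p^{-1}(S)\cap\Omega$, which misses $P\setminus N_0$. Hence
$\RHom(G,F)\simeq0$, and Lemma \ref{orth} applies.
\end{proof}

In a tubular neighborhood, put
$U_\varepsilon=\{h\,;\ \pair{\sigma}{h}+\varepsilon|h|<0\}$.

\begin{lem}\label{explicit}
\bi
\item $\Lambda_\sigma$ is carried by $\Phi_\sigma(N)$.
\item If $\sigma$ has no zero, $\tau$ identifies $\Lambda_\sigma$ with the
subobject $\indlim_{\varepsilon\to0}\K_{U_\varepsilon}\otimes\wK_N$ of $\wK_N$.
\item If $\sigma=0$, then $\Lambda_\sigma\simeq\omega_{N/M}$.
\ei
\end{lem}

\begin{proof}
We have $H^j\Lambda_\sigma\simeq\indlim\Dr^jp_!\K_A$, where $\delta\to0$,
$R\to\infty$ and
$$A=\{(t,h)\,;\ 0\le t\le\delta,\ |h|<R,\ \pair{\sigma}{h}\ge-\delta\}.$$
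Put $\varepsilon=\delta/R$. The fiber of $A$ over a point $h\notin N$ is
$$\{t\,;\ |h|/R<t\le\delta,\ \ t\ge-\pair{\sigma}{h}/\delta\}.$$
If $h\notin U_\varepsilon$, this is empty or a half-open interval, and has no
cohomology with compact support. So $\Dr p_!\K_A$ is supported on
$N\cup\ol{U_\varepsilon}$, which proves (i).

The fiber over a point of $N$ is the set
$\{|h|<R,\ \pair{\sigma}{h}\ge-\delta\}$, with a half-open interval attached
which contributes nothing. For $\sigma=0$ this set is an open ball and
$U_\varepsilon$ is empty, whence (iii).

Assertion (ii) is local, so we may assume that $\sigma$ is bounded and
$|\sigma|>\varepsilon$. The set above is then an open ball minus a non-empty
convex open subset, and has no cohomology with compact support. Take $\delta'$
with $D_{\delta'}\subset A$. Over a point of $U_\varepsilon$ close to $N$, the
fibers of $A$ and $D_{\delta'}$ are non-empty compact intervals. Thus, near
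$N$, the restriction $\Dr p_!\K_A\to\Dr p_!\K_{D_{\delta'}}$ is the inclusion
$\K_{U_\varepsilon}\to\K_M$. Tensor with $\wK_N$ and pass to the limit.
\end{proof}

\begin{prop}[product]\label{prod}
Let $\sigma_i$ be a section of $T^*_{N_i}M$, for closed submanifolds $N_i$
{\rm(}$i=1,2,3${\rm)}. Assume that $N_0=N_1\cap N_2$ is a submanifold with
$TN_0=TN_1\cap TN_2$, that $N_0\subset N_3$, and that
$\sigma_1+\sigma_2=\sigma_3$ along $N_0$. Then there is a unique morphism
$$\mathbf m\colon\Lambda_{\sigma_1}\otimes\Lambda_{\sigma_2}
\longrightarrow\Lambda_{\sigma_3}$$
such that $\tau\circ\mathbf m=\tau\otimes\tau$ as morphisms to
$\wK_{N_0}\simeq\wK_{N_1}\otimes\wK_{N_2}$.
\end{prop}

\begin{proof}
By Proposition \ref{univ}, it suffices to show that
$E=\Lambda_{\sigma_1}\otimes\Lambda_{\sigma_2}$ is carried by
$\Phi_{\sigma_3}(N_0)$. By Lemma \ref{explicit} (i) and the K\"unneth formula,
each $H^jE$ is a quotient of a sum of sheaves supported on sets $S_1\cap S_2$,
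with $S_i\in\Phi_{\sigma_i}(N_i)$. Since $E\simeq E\otimes\wK_{N_0}$, we may cut
each of these sets down by an arbitrarily small closed neighborhood of $N_0$.

Put $r_i=\dist(\,\cdot\,,N_i)$, and choose functions $\varphi_i$ as in
\eqref{crit}. Near a point of $N_0$, the hypotheses give
$r_3\le r_0\le c(r_1+r_2)$ and $\varphi_3=\varphi_1+\varphi_2+O(r_0^2)$. So on
$S_1\cap S_2$, near this point,
$$\varphi_3\le-\varepsilon(r_1+r_2)+O(r_0^2)\le-\varepsilon'r_0
\le-\varepsilon'r_3$$
for some $\varepsilon'>0$. This gives \eqref{crit}. It also gives $r_0=0$ on
$S_1\cap S_2\cap N_3$ near this point, because $\varphi_3$ vanishes on $N_3$.
\end{proof}

\subsection{Convolution on a vector space}

Let $W$ be a finite-dimensional normed real vector space. We orient all vector
spaces; this affects our morphisms only by signs. For a manifold $B$ of
parameters and $F,F'\in\DI{B\times W}$, set
$$F*F'=\Dr s_{!!}(F\boxtimes_BF'),\qquad s(b,h,h')=(b,h+h').$$
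Objects depending on fewer parameters are pulled back, and objects defined on a
subspace of $W$ are extended by zero. By the base change and projection
formulas, $*$ is associative and commutative. It commutes with inverse images
in $B$, and with proper direct images along parameters on which only one factor
depends.

Let $f$ be the projection of an oriented vector bundle of rank $d$. Let $U$ be
an open subset with convex fibers, such that $f$ is proper on $\ol U$. A
non-empty convex open subset of $\R^d$ has cohomology with compact support
$\K[-d]$. Hence the inclusion $U\subset f^{-1}f(U)$ gives by adjunction
\begin{equation}\label{convex}
\Dr f_{!!}\K_U[d]\isoto\K_{f(U)}.
\end{equation}

For a subspace $V\subset W$ and a filtrant increasing family of open sets
$U_i\subset B\times V$, we write
$$\germ{U_i}=\indlim_i\K_{U_i}\otimes\wK_{B\times\{0\}}\,[\dim V].$$
Two families which are mutually cofinal locally on $B$ define the same object.

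\begin{lem}\label{mink}
Let $U_i\subset B\times V$ and $U'_j\subset B\times V'$ be two such families,
consisting of fiberwise cones. Assume that
$\ol{U_i}\cap(-\ol{U'_j})\subset B\times\{0\}$, and that $s$ has convex fibers
on $U_i\times_BU'_j$. Then
$$\germ{U_i}*\germ{U'_j}\isoto\germ{U_i+U'_j},$$
the fiberwise sums being open subsets of $B\times(V+V')$.
\end{lem}

\begin{proof}
The closed cone $\ol{U_i}\times_B\ol{U'_j}$ meets $\{h+h'=0\}$ only within
$\{h=h'=0\}$. So $s$ is proper on it, and for a sheaf supported on it,
tensoring with $\wK_{\{h=h'=0\}}$ is the same as tensoring with
$s^{-1}\wK_{B\times\{0\}}$. Apply the projection formula and \eqref{convex}.
\end{proof}

Now take $\theta\in W^*$ as parameter. For a subspace $V\subset W$, consider
the form $\sigma=\pair{\theta}{dh}$ along $W^*\times\{0\}\subset W^*\times V$,
and put
$$\ell_V=\Lambda_\sigma[\dim V],\qquad
U^V_\varepsilon=\{(\theta,h)\in W^*\times V\,;\
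\pair{\theta}{h}+\varepsilon|h|<0\}.$$
By \eqref{pull}, $\ell_V$ is pulled back from $V^*\times V$, where we give it
the same name. By Lemma \ref{explicit} (ii),
\begin{equation}\label{ell}
\ell_V\simeq\germ{U^V_\varepsilon}\qquad\text{where }\theta|_V\ne0.
\end{equation}

Suppose that $W=V_1+V_2$. We apply Proposition \ref{prod} on
$W^*\times V_1\times V_2$ to the forms $\pair{\theta}{dh_i}$ along $\{h_i=0\}$,
where $h_3=h_1+h_2$. This gives
$\mathbf m\colon\ell_{V_1}\boxtimes_{W^*}\ell_{V_2}\to s^!\ell_W$, and by
adjunction
$$\mathbf a\colon\ell_{V_1}*\ell_{V_2}\longrightarrow\ell_W.$$

\begin{prop}[addition]\label{add}
The morphism $\mathbf a$ is invertible where $\theta|_{V_1\cap V_2}\ne0$.
\end{prop}

\begin{proof}
On this open set, \eqref{ell} applies to all three kernels. The triangle
inequality gives $U^{V_1}_\varepsilon+U^{V_2}_\varepsilon\subset
U^W_\varepsilon$, and by uniqueness $\mathbf m$ is induced by these inclusions.
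Lemma \ref{mink} identifies $\mathbf a$ with
$\germ{U^{V_1}_\varepsilon+U^{V_2}_\varepsilon}\to\germ{U^W_\varepsilon}$.

It remains to check cofinality, locally in $\theta$. Choose $e\in V_1\cap V_2$
with $\pair{\theta}{e}\ne0$, and a linear map $\lambda\colon W\to V_1$ with
$h-\lambda h\in V_2$ for all $h$. Put
$$h_1=\lambda h+\frac{\pair{\theta}{h/2-\lambda h}}{\pair{\theta}{e}}\,e\in V_1,
\qquad h_2=h-h_1\in V_2.$$
Then $\pair{\theta}{h_i}=\pair{\theta}{h}/2$ and $|h_i|\le c|h|$, with $c$
locally uniform in $\theta$. Hence $U^W_\varepsilon\subset
U^{V_1}_{\varepsilon/2c}+U^{V_2}_{\varepsilon/2c}$.
\end{proof}

Suppose next that $W=V\oplus V'$. Write $h=(u,v)$ and $\theta=(\xi,\eta)$, take
the norm $|u|+|v|$, and let $\rho$ be the map which forgets $\eta$. We have
$U^W_\varepsilon\cap\{v=0\}=U^V_\varepsilon$. So, where $\xi\ne0$,
\eqref{ell} gives
\begin{equation}\label{res}
\ell_W\longrightarrow\ell_W\otimes\K_{\{v=0\}}\simeq\rho^!\ell_V,
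\end{equation}
the isomorphism being compatible with $\tau$. By adjunction we get
$$\mathbf r\colon\Dr\rho_{!!}\ell_W\longrightarrow\ell_V
\qquad\text{on }(V^*\setminus\{0\})\times W.$$

\begin{prop}[restriction]\label{restr}
Let $F\in\DI{W}$. If the restriction of $\ell_W*F$ to $\{\xi=0,\ \eta\ne0\}$ is
zero, then $\mathbf r*F$ is invertible.
\end{prop}

\begin{proof}
Put $d=\dim V'$. The families below are indexed by $\varepsilon\to0$ and
$R\to\infty$, and we denote a set by its defining inequality. The map $\rho$
has convex fibers on $U^W_\varepsilon\cap\{|\eta|<R+\varepsilon\}$, and the
image of this set is $\{\pair{\xi}{u}+\varepsilon|u|<R|v|\}$. By \eqref{convex},
$$\Dr\rho_{!!}\ell_W[d]\simeq\germ{\pair{\xi}{u}+\varepsilon|u|<R|v|}
\qquad\text{where }\xi\ne0,$$
and $\mathbf r$ is the restriction to $v=0$. The cone of $\mathbf r$ is
therefore, up to a shift, the part where $v\ne0$, namely
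$$C'=\germ{g_\varepsilon(\xi,u)<R|v|},\qquad
g_\varepsilon(\xi,u)=\max\{0,\ \pair{\xi}{u}+\varepsilon|u|\}.$$

Make the same integration on $\{\xi=0,\ \eta\ne0\}$. There
$|\eta|>\varepsilon$ on $U^W_\varepsilon$, so the properness needed in
\eqref{convex} still holds. We find that the proper direct image to $W$ of
$\ell_W[d]|_{\{\xi=0,\ \eta\ne0\}}$ is
$$C=\germ{|u|<R|v|}.$$
The hypothesis thus gives $C*F\simeq0$, and it suffices to prove that
\begin{equation}\label{factor}
C'\simeq\ell_V*C\qquad\text{where }\xi\ne0.
\end{equation}

Let $\gamma_\varepsilon\subset V$ be the fiber of $U^V_\varepsilon$ over $\xi$.
The closure of $\{|u|<R|v|\}$ meets $V$ at most in $0$, and the fiber of the
addition map over $(u,v)$ is the convex set
$\{u'\in\gamma_\varepsilon\,;\ |u-u'|<R|v|\}$. By Lemma \ref{mink},
$$\ell_V*C\simeq\germ{\dist(u,\gamma_\varepsilon)<R|v|}.$$
The function $u\mapsto\pair{\xi}{u}+\varepsilon|u|$ is
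$(|\xi|+\varepsilon)$-Lipschitz. It decreases at rate at least
$|\xi|-\varepsilon$ along a unit vector $e$ with $\pair{\xi}{e}=-|\xi|$. Hence,
for $\varepsilon<|\xi|$,
$$(|\xi|-\varepsilon)\dist(u,\gamma_\varepsilon)\le g_\varepsilon(\xi,u)\le
(|\xi|+\varepsilon)\dist(u,\gamma_\varepsilon).$$
So the two families are mutually cofinal locally in $\xi\ne0$, which proves
\eqref{factor}.
\end{proof}

\section{Microlocalization and convolution}

From now on we indicate inverse images by writing the arguments, as for
functions.

\subsection{The kernel $\LL_X$ of microlocalization}

Let $\pi\colon T^*X\to X$ be the cotangent bundle of a manifold $X$. The form
$\hat\sigma=\pair{\xi}{dx}-\pair{\xi'}{dx'}$ is conormal to the diagonal
$\Delta$ of $T^*X\times T^*X$. Following \cite{KSIW}, put
$$\mathrm K_{T^*X}=\mathcal L_{\hat\sigma}(\Delta,T^*X\times T^*X)
\simeq\Lambda_{\hat\sigma}\otimes\omega_{T^*X}(x',\xi'),$$
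and for $F\in\DI{X}$,
$$\mu_XF=\mathrm K_{T^*X}\circ\pi^{-1}F,\qquad
\SSo(F)=\operatorname{Supp}(\mu_XF).$$
On $T^*X\times X$, consider the form $\sigma=\pair{\xi}{dx-dx'}$ along
$N=\{x=x'\}$, and put $\LL_X=\Lambda_\sigma\otimes\omega_X(x')$.

\begin{lem}\label{mu}
For $F\in\DI{X}$ and $x_0\in X$, we have
\bi
\item $\mu_XF\simeq\LL_X\circ F$,
\item $\mu_X(F\otimes\wK_{x_0})\simeq\mu_XF\otimes\pi^{-1}\wK_{x_0}$,
\item $(\mu_XF)|_{T^*_XX}\simeq F$.
\ei
\end{lem}

\begin{proof}
(i) Let $q=\mathrm{id}\times\pi$. By the projection formula, it suffices to
show that $\Dr q_{!!}(\Lambda_{\hat\sigma}\otimes\omega_q)\simeq\Lambda_\sigma$.
Let $E$ be a tubular neighborhood of $N$. The vector bundle $q^{-1}E\to E$ is
pulled back from a bundle $E'$ on $N$, of which $\Delta$ is a section.
Translating by this section, we identify $q$ with the projection
$E\oplus E'\to E$, and $\Delta$ with the zero section. The induced map of normal
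deformations is the projection
$\tilde q\colon\R\times(E\oplus E')\to\R\times E$. Since
$\hat\sigma=q^*\sigma$ along $\Delta$, the object $\K_{\ol\Omega}\otimes\wK_P$
for $\hat\sigma$ is the inverse image by $\tilde q$ of the one for $\sigma$.
Now use $\Dr\tilde q_{!!}\,\omega_{\tilde q}\simeq\K$ and the projection
formula.

(ii) This follows from (i), because $\LL_X$ is supported on $\{x=x'\}$.

(iii) By \eqref{pull} and Lemma \ref{explicit} (iii), the restriction of
$\LL_X$ to $\{\xi=0\}$ is the constant sheaf on the diagonal of $X\times X$.
\end{proof}

If $X$ is a vector space, \eqref{pull} gives
\begin{equation}\label{affine}
\LL_X(x;\xi;x')\simeq\ell_X(\xi;x-x'),\qquad\text{hence}\qquad
\mu_XF\simeq\ell_X*F.
\end{equation}

\subsection{The microlocal convolution theorem}

Let $X$, $Y$, $Z$ be manifolds. Denote by $p_{ij}$ the projections of
$T^*X\times T^*Y\times T^*Z$, and by $p_{12}^a$ the map $p_{12}$ followed by the
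antipodal map of $T^*Y$. Put
$F\acirc F'=\Dr p_{13!!}\bigl((p_{12}^a)^{-1}F\otimes p_{23}^{-1}F'\bigr)$.

\begin{thm}[{\cite[Theorem 2.5.1]{KSIW}}]\label{main}
Let $\cK_1\in\DI{X\times Y}$ and $\cK_2\in\DI{Y\times Z}$, and put
$\mathcal S=(p_{12}^a)^{-1}\SSo(\cK_1)\cap p_{23}^{-1}\SSo(\cK_2)$.
\bi
\item There is a morphism, natural in $\cK_1$ and $\cK_2$,
\begin{equation}\label{mor}
\mu_{X\times Y}\cK_1\acirc\mu_{Y\times Z}\cK_2\longrightarrow
\mu_{X\times Z}(\cK_1\circ\cK_2).
\end{equation}
\item Suppose that
\begin{equation}\label{nonchar}
\mathcal S\cap(T^*_XX\times T^*Y\times T^*_ZZ)\subset
T^*_XX\times T^*_YY\times T^*_ZZ.
\end{equation}
Then \eqref{mor} is invertible on the complement of the closure of
$$p_{13}\bigl(\mathcal S\cap(T^*X\times T^*_YY\times T^*Z)\bigr).$$
\ei
\end{thm}

\begin{proof}
(a) \emph{Construction of the morphism.}
Put $T=T^*X\times T^*Z$ and $Q=X\times Y\times Y\times Z$, and write
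$(x',y_1,y_2,z')$ for a point of $Q$. Let
$f\colon T\times T^*Y\times Q\to T\times Q$ be the projection. On its source
and target respectively, consider
\begin{align*}
G&=\LL_{X\times Y}(x,y;\xi,-\eta;x',y_1)\otimes
\LL_{Y\times Z}(y,z;\eta,\zeta;y_2,z'),\\
H&=\LL_{X\times Z}(x,z;\xi,\zeta;x',z')\otimes\K_{\{y_1=y_2\}}.
\end{align*}
Set $\cK=\cK_1\boxtimes\cK_2$. By Lemma \ref{mu} (i), the two sides of
\eqref{mor} are $(\Dr f_{!!}G)\circ\cK$ and $H\circ\cK$.

Let $M\subset T\times T^*Y\times Q$ be the submanifold $\{y_1=y_2\}$, and call
$y'$ the common value. By \eqref{pull}, the three kernels $\LL$ become on $M$,
up to their factors $\omega$, the objects $\Lambda_{\sigma_i}$ given by
\begin{align*}
N_1&=\{x=x',\ y=y'\},&
\sigma_1&=\pair{\xi}{dx-dx'}-\pair{\eta}{dy-dy'},\\
N_2&=\{y=y',\ z=z'\},&
\sigma_2&=\pair{\eta}{dy-dy'}+\pair{\zeta}{dz-dz'},\\
N_3&=\{x=x',\ z=z'\},&
\sigma_3&=\pair{\xi}{dx-dx'}+\pair{\zeta}{dz-dz'}.
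\end{align*}
Proposition \ref{prod} applies to these data. Moreover $\omega_Y^{\otimes2}$
and $\omega_f$ are both the constant sheaf shifted by $2\dim Y$, since $T^*Y$
is canonically oriented. We obtain
\begin{equation}\label{GH}
G\longrightarrow G\otimes\K_M\xrightarrow{\ \mathbf m\ }f^!H.
\end{equation}
Let $\mathbf c\colon\Dr f_{!!}G\to H$ be the adjoint morphism. We define
\eqref{mor} to be $\mathbf c\circ\cK$. By the uniqueness of $\mathbf m$,
\eqref{GH} is compatible with restriction to open subsets of $X$, $Y$ and $Z$.

\medskip\noindent
(b) \emph{Reduction to vector spaces.}
Let $\mathcal C$ be a cone of $\mathbf c$. It is supported on
$\{x=x',\ y_1=y_2,\ z=z'\}$. We must show that $\mathcal C\circ\cK$ vanishes on
the open set $T_0\subset T$ described in (ii). By Lemma \ref{local}, applied to
$T_0\times Q\to T_0$, it suffices to do so with $\cK$ replaced by
$\cK\otimes\wK_b$, for each $b\in Q$. Only the points $b=(x_0,y_0,y_0,z_0)$
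matter. For these, the change replaces $\cK_1$ and $\cK_2$ by
$\cK_1\otimes\wK_{(x_0,y_0)}$ and $\cK_2\otimes\wK_{(y_0,z_0)}$, which can only
shrink $\mathcal S$, by Lemma \ref{mu} (ii).

After this change, $G\otimes\cK$ and $H\otimes\cK$ are supported over the points
$x_0$, $y_0$, $z_0$. Passing to charts, we may therefore assume that $X$, $Y$,
$Z$ are vector spaces, and that $\cK_1$ and $\cK_2$ are supported at the origin.
We may also assume that they are non-zero.

Put
$$W=X\oplus Y\oplus Z,\qquad V_1=X\oplus Y,\qquad V_2=Y\oplus Z,\qquad
V=X\oplus Z.$$
Write $\theta=(\xi,\eta,\zeta)\in W^*$ and $\rho(\theta)=(\xi,\zeta)\in V^*$.
Then $\mathcal S=\{0\}\times\Sigma$, where $\Sigma=\Sigma_1\cap\Sigma_2$ and
$$\Sigma_1=\{\theta\,;\ (0;\xi,-\eta)\in\SSo(\cK_1)\},\qquad
\Sigma_2=\{\theta\,;\ (0;\eta,\zeta)\in\SSo(\cK_2)\}.$$
Both sides of \eqref{mor} vanish where $(x,z)\ne0$. So it remains to prove that
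\eqref{mor} is invertible over the open set
$$O=\{(\xi,\zeta)\in V^*\,;\ (\xi,0,\zeta)\notin\Sigma\}.$$
Since $\cK_i\ne0$, Lemma \ref{mu} (iii) shows that $\Sigma_i$ contains every
$\theta$ with $\theta|_{V_i}=0$. In particular $0\notin O$.

\medskip\noindent
(c) \emph{Factorization of the morphism.}
Let $F_1,F_2\in\DI{W}$ be the direct images of $\cK_1$ and $\cK_2$ by
$(x,y)\mapsto(x,-y,0)$ and $(y,z)\mapsto(0,y,z)$. Then $F=F_1*F_2$ is the proper
direct image of $\cK$ by $(x',y_1,y_2,z')\mapsto(x',y_2-y_1,z')$. Put
$$h_1=(x-x',\,y_1-y,\,0)\in V_1,\qquad h_2=(0,\,y-y_2,\,z-z')\in V_2,$$
so that $h_1+h_2=(x,0,z)-(x',y_2-y_1,z')$. By \eqref{affine},
$$G\simeq\ell_{V_1}(\theta;h_1)\otimes\ell_{V_2}(\theta;h_2),\qquad
H\simeq\ell_V(\rho(\theta);h_1+h_2).$$
These substitutions exhibit $f$ as a base change of
$\rho\circ s\colon W^*\times V_1\times V_2\to V^*\times W$.

We claim that, where $(\xi,\zeta)\ne0$, the morphism \eqref{GH} is the inverse
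image of
$$\ell_{V_1}\boxtimes_{W^*}\ell_{V_2}\xrightarrow{\ \mathbf m\ }s^!\ell_W
\xrightarrow{\ \eqref{res}\ }s^!\rho^!\ell_V,$$
up to a sign coming from the orientations. Indeed, $f^!H$ is a direct image
from $M$, so a morphism $G\to f^!H$ is determined by its restriction to $M$.
Both restrictions are morphisms
$\Lambda_{\sigma_1}\otimes\Lambda_{\sigma_2}\to\Lambda_{\sigma_3}$ compatible
with $\tau$. They coincide by the uniqueness in Proposition \ref{prod}.

Pass to adjoints and compose with $\cK$. By base change, \eqref{mor} is, over
$O$, the restriction to $O\times V\subset O\times W$ of the composite
\begin{equation}\label{two}
\Dr\rho_{!!}(\ell_{V_1}*\ell_{V_2}*F)
\xrightarrow{\ \Dr\rho_{!!}(\mathbf a*F)\ }\Dr\rho_{!!}(\ell_W*F)
\xrightarrow{\ \mathbf r*F\ }\ell_V*F.
\end{equation}

\medskip\noindent
(d) \emph{Invertibility.}
By \eqref{affine}, the objects $\ell_{V_1}*F_1$ and $\ell_{V_2}*F_2$ are the
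extensions by zero of $(\mu_{X\times Y}\cK_1)(x,-y;\xi,-\eta)$ and
$(\mu_{Y\times Z}\cK_2)(y,z;\eta,\zeta)$. So $\ell_{V_i}*F_i$ vanishes for
$\theta\notin\Sigma_i$. On this open set we have $\theta|_{V_i}\ne0$ by (b), and
Proposition \ref{add}, applied to the pair $(W,V_i)$, gives
$\ell_W\simeq\ell_W*\ell_{V_i}$. Therefore
\begin{equation}\label{vanish}
\text{both $\ell_{V_1}*\ell_{V_2}*F$ and $\ell_W*F$ vanish for
$\theta\notin\Sigma$.}
\end{equation}

The morphism $\mathbf a*F$ is invertible for $\eta\ne0$ by Proposition
\ref{add}, and for $\theta\notin\Sigma$ by \eqref{vanish}. These two open sets
cover $\rho^{-1}(O)$. Hence the first arrow of \eqref{two} is invertible over
$O$.

Finally, \eqref{nonchar} says that $(0,\eta,0)\notin\Sigma$ for $\eta\ne0$. By
\eqref{vanish}, Proposition \ref{restr} applies to $W=V\oplus Y$, and the second
arrow of \eqref{two} is invertible as well.
\end{proof}

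\begin{rem}
The morphism \eqref{mor} has been constructed directly, from the normalization
$\tau\circ\mathbf m=\tau\otimes\tau$. The statement does not require a
comparison with the chain of morphisms used in \cite{KSIW}, and we have not
made one.
\end{rem}

\end{document}
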